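# A short proof of the gluing sign for conjugate nodes in real Gromov–Witten theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgieva and Zinger proved that identifying two conjugate pairs of marked points reverses their orientations of the moduli spaces of real maps. We give a short proof in full generality. It rests on three facts: $\mathrm{SL}_r(\mathbb C)$ is connected, $\mathbb{CP}^2$ is connected, and the real bilinear form $\operatorname{Re}(ab)$ on $\mathbb C$ has negative determinant.

## 1. Introduction

A *real bundle* over a space with an involution is a complex vector bundle with an antilinear involution lifting that of the base. Its fixed vectors form its *real part*. A *real orientation* on a real bundle $V$ consists of:

- a real bundle $L$ of rank one;
- a homotopy class of isomorphisms $\Lambda^{\rm top}_{\mathbb C}V\cong L^2$ of real bundles;
- a spin structure, compatible with the induced orientation, on the real part of $W=V\oplus L^*\oplus L^*$.

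Let $(X,\omega)$ be a symplectic $2n$-manifold with an anti-symplectic involution $\phi$ and a real orientation on $TX$. Let $J$ be a compatible almost complex structure with $\phi^*J=-J$, and let $B\in H_2(X;\mathbb Z)$. Put
$$\mathfrak M=\overline{\mathfrak M}^{\bullet}_{g,l}(X,B;J)^\phi,\qquad \widetilde{\mathfrak M}=\overline{\mathfrak M}^{\bullet}_{g-2,l+2}(X,B;J)^\phi .$$
Here $\mathfrak M$ parametrizes stable real maps of degree $B$ from possibly disconnected curves with $\chi(\mathcal O)=1-g$ and $l$ conjugate pairs $(z_i^+,z_i^-)$ of marked points. For odd $n$, the real orientation orients these spaces [GZ1].

Let $\mathfrak M'\subset\widetilde{\mathfrak M}$ be the locus where $u(z_{l+1}^+)=u(z_{l+2}^+)$. Its normal bundle is the pullback of $TX$ by evaluation at $z_{l+1}^+$. Identifying the last two pairs gives an immersion $\iota:\mathfrak M'\to\mathfrak M$. Its normal bundle $\mathcal L$ is the complex tensor product of the tangent lines at $z^+_{l+1}$ and $z^+_{l+2}$. Writing $\lambda=\Lambda^{\rm top}_{\mathbb R}$ and using virtual tangent spaces, we obtain over $\mathfrak M'$
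$$\lambda(T\widetilde{\mathfrak M})\otimes\lambda(\mathcal L)\;\cong\;\lambda(T\mathfrak M')\otimes\lambda(TX)\otimes\lambda(\mathcal L)\;\cong\;\iota^*\lambda(T\mathfrak M)\otimes\lambda(TX).\tag{1}$$

**Theorem** (Georgieva–Zinger [GZ2, Theorem 1.2]). *Let $n$ be odd. For all $g,l,B,J$, the isomorphism (1) is orientation-reversing with respect to these orientations of the moduli spaces and the complex orientations of $\mathcal L$ and $TX$.*

### Previous work

The proof in [GZ2, §4] passes through nineteen intermediate statements and also uses [GZ2, Lemma 3.1]. The theorem is restated, and adapted to a broader notion of real orientation, in [GZ3, Proposition 3.14]; see also [GI, §7]. Gluing rules at non-real nodes for differently defined orientations appear in [CZ] and [P]. I know of no earlier proof of the theorem simpler than that of [GZ2].

### What is new

The contribution is the proof, which needs three short lemmas and uses no result of [GZ2].

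| Step | In [GZ2] | Here |
|---|---|---|
| Normalizing the nodes | Homotopy classification of trivializations on nodal surfaces (4.1–4.6) | Construction of one frame (Lemma 1) |
| Twisting by a conjugate pair | A second degeneration with two attached spheres, and a comparison on doublets (4.7, 3.1) | Moving a plane in $\mathbb C^3$, on a fixed curve (Lemma 2) |
| Duality | Kodaira–Spencer, Dolbeault and Serre isomorphisms, each followed to the nodal curve and compared with the normalization (4.10, 4.11, 4.14–4.19) | One integral on smooth curves (Lemma 3) |

The separation into a target factor and a Deligne–Mumford factor is part of the definition of the orientations. The adjustment of the frame in Lemma 1 occurs in [GZ2], as does the observation that real duality causes the sign. Lemma 2 uses elementary transformations, which Crétois [C] applied to other real orientation problems. The integral in Lemma 3 is a version of a classical computation in Teichmüller theory [M, HK].

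## 2. The orientations

This section recalls the definitions and standard facts on which the statement of the theorem depends. A *curve* is compact, possibly disconnected, and carries an antiholomorphic involution $\sigma$. Isomorphisms of one-dimensional real vector spaces are considered up to positive factors. The tensor square of such a space is canonically oriented, and the square of any isomorphism preserves this orientation.

### Determinant lines

For a real bundle $E$ on a curve, $\det E$ denotes the determinant line of a real Cauchy–Riemann operator on $E$. These operators form an affine space, so the choice is immaterial. For holomorphic $E$,
$$\det E=\lambda(H^0(E)^\sigma)\otimes\lambda(H^1(E)^\sigma)^*.$$
Put $\delta=\det\mathcal O$ and $\operatorname{rdet}E=\det E\otimes\delta^{\operatorname{rk}E}$. We use two standard facts.

**(D1) Exact sequences** [Z]. Short exact sequences of Fredholm operators, in particular direct sums, induce isomorphisms of determinant lines. These are natural, associative and continuous in families. Exchanging two factors of indices $i$ and $j$ costs $(-1)^{ij}$.

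**(D2) Linear gluing** ([H, Appendix D.4], [EES, §3.2]; see [GZ1, §6]). For a real bundle over a family of curves acquiring nodes, the lines $\det E_t$ form a line bundle. The isomorphisms induced by bundle isomorphisms, direct sums and evaluation at marked points remain continuous. In the holomorphic case with $H^1(E_0)=0$, this line bundle is the top exterior power of the vector bundle with fibers $H^0(E_t)^\sigma$. Continuous sections of that vector bundle converge uniformly on compact sets away from the nodes.

### Inclusion isomorphisms

Let $E\subset F$ be a real inclusion of coherent sheaves whose quotient is supported at finitely many conjugate pairs $(p^+,p^-)$. The real sections of $F/E$ form the complex vector space $\bigoplus(F/E)_{p^+}$. Its complex orientation and (D1) give an *inclusion isomorphism* $\det E\cong\det F$.

The same construction applies to any real bundle $E$ on a curve with conjugate nodes $x^\pm$ and normalization $\nu$. If $x_1^+,x_2^+$ are the preimages of $x^+$, the real sections of $E$ are the real sections of $\nu^*E$ in the kernel of
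$$\xi\longmapsto \xi(x_1^+)-\xi(x_2^+)\in E_{x^+}.$$
This gives $\det E\cong\det\nu^*E$. We always use the case $E=\mathcal O$ to identify the lines $\delta$ of the nodal curve and of its normalization. Inclusion isomorphisms then act on $\operatorname{rdet}$ as well.

Complex vector spaces have even real dimension, and their exact sequences respect the complex orientations. So by (D1), *inclusion isomorphisms are compatible with direct sums and with composition of inclusions.*

### Definition of the orientations

The construction of [GZ1, §5] has three steps. In each of them the curve is smooth.

**(O1) Bundles.** Let $V$ have a real orientation, and let $r=\operatorname{rk}W$. An isomorphism $\Lambda^{\rm top}_{\mathbb C}V\cong L^2$ in the given class trivializes $\Lambda^r_{\mathbb C}W$. A *frame* of $W$ is an $r$-tuple of real sections that is a complex basis at every point. Call it *admissible* if it has determinant $1$ and induces the given spin structure.

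By [GZ1, Proposition 5.2], admissible frames exist and any two are homotopic as frames. (There the determinant is only required to be homotopic to $1$; divide the first vector by it. On a pair of components exchanged by $\sigma$, the statement holds because $\mathrm{SL}_r(\mathbb C)$ is 2-connected.)

An admissible frame identifies $\operatorname{rdet}W$ with the square $\delta^r\otimes\delta^r$, and so orients it. Since
$$\operatorname{rdet}W=\operatorname{rdet}V\otimes(\det L^*)^2\otimes\delta^2,\tag{2}$$
this defines an orientation $o(V)$ of $\operatorname{rdet}V$.

If $N$ has rank one and orientable real part, then $N^2$ has a canonical real orientation. It has $L=N$ and the spin structure given by $(e^2,e^{-1},e^{-1})$, where $e$ is any nowhere zero section of the real part of $N$. This defines $o(N^2)$. In particular it defines $o(K^2)$ for the canonical bundle $K$.

**(O2) Curves.** For a stable marked curve $\Sigma$, put $\mathbf z=\sum(z_i^++z_i^-)$ and $Q=H^0(K^2(\mathbf z))^\sigma$. Stability gives $H^1(K^2(\mathbf z))=0$. Hence the inclusion $K^2\subset K^2(\mathbf z)$ carries $o(K^2)$ to an orientation $o_Q$ of $\lambda(Q)\otimes\delta$.

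Let $T$ be the tangent space of the real Deligne–Mumford space at $\Sigma$. Its elements are represented by real Beltrami differentials $\mu$. The Kodaira–Spencer, Dolbeault and Serre isomorphisms compose, up to a universal nonzero real constant, to the usual perfect pairing
$$T\times Q\to\mathbb R,\qquad \langle\mu,q\rangle=\int_\Sigma\mu q .\tag{3}$$
In a local coordinate $w$, the integrand is $\mu(w)q(w)$ times the Euclidean area form.

Identify $\lambda(T)$ with $\lambda(Q)$ by matching bases in which the matrix of (3) has positive determinant. The orientation $o_T$ of $\lambda(T)\otimes\delta$ is $(-1)^l$ times the image of $o_Q$. The factor $(-1)^l$ appears because [GZ1] orients each quotient $T^*_{z_i^+}\Sigma$ as the real dual of $T_{z_i^+}\Sigma$, which is opposite to its complex orientation.

**(O3) Maps.** At a map $u$ with stable domain, $\lambda(T\mathfrak M)=\det(u^*TX)\otimes\lambda(T)$. Thus
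$$\lambda(T\mathfrak M)\otimes\delta^{n+1}=\operatorname{rdet}(u^*TX)\otimes\big(\lambda(T)\otimes\delta\big).\tag{4}$$
This line is oriented by $(-1)^{g+|\sigma|+1}\,o(u^*TX)\otimes o_T$, where $|\sigma|$ is the number of fixed circles. For odd $n$, the line $\delta^{n+1}$ is a square, so $T\mathfrak M$ is oriented.

These orientations are compatible with forgetting a marked pair, the fiber being oriented by its first point. This defines them for unstable domains. They extend by continuity to nodal domains [GZ1, Theorem 1.3]. The construction applies to all smooth real maps $u$, holomorphic or not.

A different sign of the constant in (3), or a different ordering of factors, changes the orientations by a sign depending only on $n$ and the parities of the indices. These are the same for $\mathfrak M$ and $\widetilde{\mathfrak M}$, so such conventions do not affect the theorem.

## 3. Three lemmas

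Fix a smooth stable curve $\widetilde\Sigma$ with marked points $\mathbf z$ and two further pairs $x_1^\pm,x_2^\pm$. Let $\mathbf x$ be the sum of these four points. Write $\widetilde K,\widetilde Q,\widetilde T$ for the objects of (O2) on $\widetilde\Sigma$, so that $\widetilde Q=H^0(\widetilde K^2(\mathbf z+\mathbf x))^\sigma$.

Choose coordinate discs $\{|w_i|<2\}$ centered at $x_i^+$. We require them and their conjugates to have disjoint closures that miss $\mathbf z$. For small $t\in\mathbb C$, replace the two discs by the neck
$$\{w_1w_2=t,\ \ |w_1|,|w_2|<2\},$$
and replace the conjugate discs by the conjugate neck. This gives a family $\mathcal C$ of curves $\Sigma_t$. The curve $\Sigma_0$ has nodes $x^\pm$ and normalization $\nu:\widetilde\Sigma\to\Sigma_0$.

Let $Y\subset\widetilde\Sigma$ be the complement of the four open discs of radius $\frac12$. It is a compact part of every $\Sigma_t$, and it contains $\mathbf z$ and the fixed circles.

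**Lemma 1 (normalizing).** *Let $V$ be a real bundle on $\mathcal C$ with a real orientation. As $t\to0$, the orientations $o(V_t)$ converge to an orientation $o(V_0)$ of $\operatorname{rdet}V_0$. The inclusion isomorphism carries $o(V_0)$ to $o(\nu^*V_0)$.*

*Proof.* Take an admissible frame $e$ of $\nu^*W_0$. Its values at $x_1^+$ and $x_2^+$ are bases of $W_{x^+}$ of determinant $1$. So $e(x_2^+)=e(x_1^+)A$ with $A\in\mathrm{SL}_r(\mathbb C)$. This group is connected. Hence there is a smooth map $h:\widetilde\Sigma\to\mathrm{SL}_r(\mathbb C)$ with $h\circ\sigma=\bar h$ and $h(x_1^+)=A$, equal to $I$ outside the discs around $x_1^\pm$. The frame $eh$ is admissible and descends to $\Sigma_0$.

Extend its sections over $\mathcal C$ and average them with their conjugates. For small $t$ they remain a frame, and we divide the first vector by the determinant. By continuity this frame induces the given spin structure, so it is admissible on every $\Sigma_t$.

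This one frame identifies $\operatorname{rdet}W$ with $\delta^r\otimes\delta^r$ on all the curves $\Sigma_t$ and on $\widetilde\Sigma$. It is complex linear at the node, so it commutes with the inclusion isomorphisms. The orientation of a square is continuous in $t$ and is preserved by the square of an isomorphism. Applying this to $\delta^r\otimes\delta^r$ and to the two squares in (2) proves the lemma. ∎

**Lemma 2 (twisting).** *Let $N$ be a holomorphic real bundle of rank one on a smooth curve, with orientable real part. Let $\mathbf p=p^++p^-$ be a conjugate pair. Then the inclusion $N^2\subset N(\mathbf p)^2$ carries $o(N^2)$ to $o(N(\mathbf p)^2)$.*

*Proof.* Inside $F=N^2(2\mathbf p)\oplus N^*\oplus N^*$, consider the subsheaves
$$\begin{aligned}
G_0&=N^2\oplus N^*\oplus N^*,\\
G_1&=N^2(\mathbf p)\oplus N^*(-\mathbf p)\oplus N^*,\\
G_2&=N^2(2\mathbf p)\oplus N^*(-\mathbf p)\oplus N^*(-\mathbf p).
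\end{aligned}$$
The bundles $W$ of (O1) for $N^2$ and $N(\mathbf p)^2$ are $G_0$ and $G_2$. We join them by a path.

Let $E$ be a holomorphic real bundle of rank three, and let $H\subset E_{p^+}$ be a complex plane. Let $E_H$ be the sheaf of sections of $E$ whose value lies in $H$ at $p^+$ and in the conjugate plane at $p^-$. Take a coordinate $w$ centered at $p^+$ and a local basis $e_1,e_2,e_3$ of $E$ with $e_1,e_2$ spanning $H$ at $p^+$. Then $e_1,e_2,we_3$ is a local basis of $E_H$. So the $E_H$ form a family of real bundles parametrized by $H\in\mathbb{CP}^2$, all with the same top exterior power $(\Lambda^3E)(-\mathbf p)$.

For $j=0,1$, both $G_j$ and $G_{j+1}$ have the form $E_H$, with $E=G_j+G_{j+1}$ and $H$ a coordinate plane. Since $\mathbb{CP}^2$ is connected, we obtain a path of real bundles $G_s\subset F$ for $0\le s\le2$. Each equals $F$ away from $\mathbf p$ and has $\Lambda^3G_s=\mathcal O$.

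Transport an admissible frame of $G_0$ along this path, rescaling the first vector to keep the determinant equal to $1$. Over the fixed circles the bundle does not change, and the frame changes by a homotopy. So we arrive at an admissible frame of $G_2$.

These frames orient $\operatorname{rdet}G_s$ continuously in $s$. The quotients $(F/G_s)_{p^+}$ form a complex vector bundle over $[0,2]$, so the inclusion isomorphisms $\operatorname{rdet}G_s\cong\operatorname{rdet}F$ are also continuous. Hence the induced orientation of the fixed line
$$\operatorname{rdet}F=\operatorname{rdet}\big(N(\mathbf p)^2\big)\otimes(\det N^*)^2\otimes\delta^2$$
is independent of $s$. Drop the two squares. At $s=0$ this orientation is the image of $o(N^2)$. At $s=2$ it is $o(N(\mathbf p)^2)$, because the two copies of $N^*(-\mathbf p)\subset N^*$ contribute the square of an isomorphism. ∎

For the last lemma we describe the spaces $T_t$ and $Q_t$ of the marked curve $(\Sigma_t,\mathbf z)$, including at $t=0$.

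Represent each $v\in\widetilde T$, linearly in $v$, by a real Beltrami differential $\mu_v$ that vanishes on the four coordinate discs. This is possible because an element of $\widetilde Q$ that annihilates all such differentials vanishes outside the discs, and hence identically. Deforming by $\mu_v$ and inserting the necks gives the standard plumbing chart $(v,t)$ of the real Deligne–Mumford space. It is the real locus of the complex plumbing chart [M; ACG, Chapter XI]. The nodal locus is $t=0$, and $t$ is a complex coordinate on the normal line $\mathcal L$. Thus
$$T_t=\widetilde T\oplus\mathbb C.\tag{5}$$

The canonical bundles of the fibers extend across the nodes to the relative dualizing bundle $K$ on $\mathcal C$. Near $x^+$ it is generated by $dw_1/w_1=-dw_2/w_2$, so $\nu^*K_0=\widetilde K(\mathbf x)$. Put $Q_t=H^0(K_t^2(\mathbf z))^\sigma$.

For $q\in Q_t$, write $q=f(w_1)\,(dw_1/w_1)^2$ on the annulus $\frac12\le|w_1|\le1$. Let $b(q)$ be the constant Laurent coefficient of $f$. For $t=0$ this is the value of $q$ at $x^+$. The sections of $K_0^2(\mathbf z)$ vanishing at the nodes form the subsheaf $\nu_*\widetilde K^2(\mathbf z+\mathbf x)$, whose $H^1$ vanishes. Hence $H^1(K_0^2(\mathbf z))=0$, and the cohomology sequence of this inclusion is
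$$0\longrightarrow\widetilde Q\longrightarrow Q_0\xrightarrow{\ b\ }\mathbb C\longrightarrow0.\tag{6}$$

**Lemma 3 (duality).** *The identifications $\lambda(T_t)\cong\lambda(Q_t)$ of (O2) converge as $t\to0$. Under (5), (6) and the complex orientation of $\mathbb C$, the limit is the negative of the identification $\lambda(\widetilde T)\cong\lambda(\widetilde Q)$.*

*Proof.* For $t\ne0$, write the vectors in (5) as $(v,at)$ with $a\in\mathbb C$. Multiplication by $t$ preserves the orientation of $\mathbb C$, so we may use $(v,a)$ as coordinates.

Let $\rho=\rho(|w_1|)$ be a smooth function equal to $1$ for $|w_1|\le\frac12$ and to $0$ for $|w_1|\ge1$. For small real $\varepsilon$, consider the map $w_1\mapsto e^{\varepsilon a\rho}w_1$ from the neck of $\Sigma_t$ to the neck of $\Sigma_{e^{\varepsilon a}t}$. It preserves $w_1$ where $\rho=0$ and preserves $w_2$ where $\rho=1$. Together with its conjugate, it therefore extends by the identity to a real diffeomorphism of the curves.

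Differentiating its Beltrami coefficient at $\varepsilon=0$ shows that $(0,at)$ is represented by $a\,w_1\,\partial\rho/\partial\bar w_1$ on the annulus, plus the conjugate term. With $w_1=se^{i\theta}$, the annulus contributes to (3)
$$\int_{1/2}^1\!\int_0^{2\pi} a\,\frac{w_1^2\rho'(s)}{2s}\cdot\frac{f}{w_1^2}\;s\,d\theta\,ds=-\pi\,a\,b(q).$$
The conjugate annulus contributes the complex conjugate. Hence
$$\langle(v,at),q\rangle=\int_Y\mu_vq-2\pi\operatorname{Re}\big(a\,b(q)\big).\tag{7}$$

The right side involves $q$ only through its restriction to $Y$. By (D2), it is a continuous family of bilinear forms on $(\widetilde T\oplus\mathbb C)\times Q_t$, including at $t=0$.

At $t=0$ the summand $\mathbb C$ annihilates $\widetilde Q$, so the matrix of (7) is block triangular. One diagonal block is the pairing (3) of $\widetilde T$ with $\widetilde Q$. The other is $-2\pi\operatorname{Re}(ab)$. In the basis $1,i$ its matrix is $-2\pi\operatorname{diag}(1,-1)$, which has negative determinant. ∎

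## 4. Proof of the theorem

**Reduction.** The lines in (1), their orientations and the isomorphism itself are defined for all smooth real maps $\tilde u$ with $\tilde u(x_1^+)=\tilde u(x_2^+)$, where $x_i^\pm=z_{l+i}^\pm$. They vary continuously, so the sign of (1) is invariant under deformation. By (O3), it is also unchanged by adding marked pairs.

We may therefore add marked pairs to make the domain of $\tilde u$ stable, and then smooth its nodes, changing the map only near them. Now the domain is a curve $\widetilde\Sigma$ as in Section 3. After a further homotopy, $\tilde u$ is constant on each of the four coordinate discs. It then defines a real map $U:\mathcal C\to X$ that is constant on each neck. Put $V=U^*TX$. The orientation at $\iota(\tilde u)$ is the limit of the orientations at the maps $U|_{\Sigma_t}$.

**The isomorphism (1).** One passes from $T\widetilde{\mathfrak M}$ to $T\mathfrak M'$ by imposing $\xi(x_1^+)=\xi(x_2^+)$ on the variation $\xi$ of the map. One passes from $T\mathfrak M'$ to $T\mathfrak M$ by adding the parameter $t$. Thus
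$$\begin{aligned}
\lambda(T\widetilde{\mathfrak M})&=\det\nu^*V_0\otimes\lambda(\widetilde T),\\
\lambda(T\mathfrak M')&=\det V_0\otimes\lambda(\widetilde T),\\
\lambda(T\mathfrak M)&=\det V_0\otimes\lambda(T_0).
\end{aligned}$$
Insert the complex orientations of $TX$ and $\mathcal L$ in (1), and tensor with the square $\delta^{n+1}$ as in (4). Then (1) becomes the tensor product of two maps:

(a) the inclusion isomorphism $\operatorname{rdet}\nu^*V_0\cong\operatorname{rdet}V_0$;

(b) the isomorphism $\lambda(\widetilde T)\otimes\delta\cong\lambda(T_0)\otimes\delta$ given by (5).

The factors $(-1)^l$ and $(-1)^{g+|\sigma|+1}$ are the same for $\widetilde\Sigma$ and $\Sigma_t$, since $l$ and $g$ change by two and the fixed circles do not change. By Lemma 1, (a) preserves orientation. It remains to show that (b) carries $o_{\widetilde T}$ to $-\lim o_{T_t}$.

**The sign of (b).** On $\Sigma_0$ we have the inclusions
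$$\nu_*\widetilde K^2\subset K_0^2\subset\nu_*\big(\widetilde K(\mathbf x)^2\big).$$
The second respects the orientations $o$ by Lemma 1 for the bundle $K^2$. The composite respects them by Lemma 2, applied to each of the two pairs in $\mathbf x$. So the first inclusion carries $o(\widetilde K^2)$ to $o(K_0^2)$. It is the top row of the square of inclusions
$$\begin{array}{ccc}
\nu_*\widetilde K^2&\subset&K_0^2\\
\cap&&\cap\\
\nu_*\widetilde K^2(\mathbf z+\mathbf x)&\subset&K_0^2(\mathbf z).
\end{array}$$
The left column carries $o(\widetilde K^2)$ to $o_{\widetilde Q}$ by definition. The right column carries $o(K_0^2)$ to $\lim o_{Q_t}$ by definition and (D2). Hence the bottom row, whose cohomology sequence is (6), carries $o_{\widetilde Q}$ to $\lim o_{Q_t}$.

By Lemma 3, (b) therefore carries $o_{\widetilde T}$ to $-\lim o_{T_t}$. So (1) reverses orientation. ∎

## 5. The other comparisons of [GZ2]

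The same description recovers the remaining results of [GZ2, §1]. This section is not needed for the theorem.

### Even $n$

The parity of $n$ was used only to discard $\delta^{n+1}$. For every $n$, the proof shows that gluing reverses the orientation of (4), and also that of $\lambda(T)\otimes\delta$. For even $n$, multiplying the two statements shows that gluing preserves the orientation of $\lambda(T\mathfrak M)\otimes\lambda(T)$.

### Doublets

*Let $n$ be odd and $\Sigma=\Sigma_1\sqcup\sigma(\Sigma_1)$, where $\Sigma_1$ is connected of genus $g_0$ and carries $m$ of the points $z_i^-$. Then the orientation (O3) is $(-1)^{g_0+1+m}$ times the complex orientation of the space of maps from $\Sigma_1$.*

*Proof.* Add marked pairs with first point on $\Sigma_1$ to make $\Sigma$ stable. Restriction to $\Sigma_1$ gives every determinant line a complex orientation. Frames are complex linear, so each $o(V)$ is the complex orientation.

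The inclusion $K^2\subset K^2(\mathbf z)$ contributes $(-1)^m$. The pairing (3) is twice the real part of a perfect complex pairing in dimension $3g_0-3+l$, so it contributes $(-1)^{3g_0-3+l}$. The remaining factors are $(-1)^l$ and $(-1)^{g+|\sigma|+1}=(-1)^{2g_0}=1$. ∎

### Spin and relative spin structures

Let $\Sigma=\mathbb P^1$ with $\sigma(z)=1/\bar z$, and let $D$ be the unit disc. Here $\delta=\mathbb R$.

A trivialization $\psi$ of the real part of a bundle $E$ defines an orientation $o_\psi$ of $\det E$ [FOOO, §8.1]. One pinches a circle near $\partial D$, leaving a trivial bundle on a disc, oriented by $\psi$, and a bundle on a sphere, with the complex orientation. This construction is additive, and it gives the orientation $\det E=\delta^{\operatorname{rk}E}$ when $\psi$ comes from a frame. It commutes with inclusion isomorphisms at $p^+\in D$, because $p^+$ can be placed on the sphere.

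The conventions of [GZ2, §1.4] orient the Deligne–Mumford factor alike in all approaches. So the comparison there concerns $V=u^*TX$. Put $\langle c_1(X),B\rangle=2d$.

*The orientation $o(V)$ differs from the associated relative spin orientation by $(-1)^{\lfloor(d+1)/2\rfloor}$. If the real part of $L$ is orientable, then $o(V)$ equals the associated spin orientation.*

*Proof.* Let $M=u^*L^*$, of degree $m=-d$. Both associated orientations have the form $o_{\psi_V}$, where $\psi_V\oplus\psi$ induces the given spin structure and $\psi$ is a specified trivialization of the real part of $M\oplus M$. (Add $\mathcal O\oplus\mathcal O$ to $V$ if $n<3$.) By (2) and additivity, the required sign is that of $o_\psi$ relative to the square orientation of $\det(M\oplus M)$.

In the spin case, $\psi$ is two copies of one trivialization, so this sign is $+1$.

In the relative spin case, use $(\xi,\eta)\mapsto\xi+i\eta$ to identify real sections of $M\oplus M$ with arbitrary sections of $M\cong\mathcal O(m\cdot\infty)$. Then $\psi$ is the trivialization of $M|_{\partial D}$ that extends over $D$, given by the constant sections $1,i$. The real bundle $M\oplus M$ becomes $\mathcal O(m\cdot\infty)\oplus\mathcal O(m\cdot0)$, with the involution exchanging the summands.

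For $m=0$, $o_\psi$ is the complex orientation of the index of $M$. Raising $m$ by one is an inclusion whose quotient at $p^+=0$ is the conjugate of the line $\mathcal O((m+1)\infty)/\mathcal O(m\infty)$. So in general $o_\psi$ is $(-1)^m$ times the complex orientation.

The complex and square orientations differ by $(-1)^{k(k-1)/2}$, where $k=m+1$ is the index (cf. [GZ3, §3.1]). For $k\ge0$, this is the sign of reordering $\xi_1,i\xi_1,\dots,\xi_k,i\xi_k$ as $\xi_1,\dots,\xi_k,i\xi_1,\dots,i\xi_k$. The case $k<0$ follows because the inclusion $M\subset M(2\mathbf p)$ raises $k$ by four and preserves both orientations, its quotient at $p^-$ having even complex dimension.

The total exponent is $m+m(m+1)/2\equiv\lfloor(d+1)/2\rfloor\pmod2$. ∎
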